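\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\newtheorem{question}[definition]{Question}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
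\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acr}{A_{\mathrm{crys}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\begin{center}
\LARGE Deforming Fourier--Mukai transforms from Calabi--Yau varieties without divided powers
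\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a fully faithful Fourier--Mukai transform in characteristic $p$ whose source has trivial canonical bundle, torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. We prove that it lifts over a reduced or complete intersection base if and only if its Chern character lifts to topological cyclic homology. Over a $p$-adic ring of integers, it lifts if and only if its crystalline Chern character is the period of an integral $p$-adic class. There is no restriction on $p$, on the dimensions or on the ramification. This extends work of Rienks, which requires large $p$ and a base with divided powers. An example in characteristic $11$ shows that a hypothesis on the cohomology of the source is needed already in that setting.
\end{abstract}

\tableofcontents

\section{Introduction}
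Throughout, $k$ is a perfect field of characteristic $p>0$, $W=W(k)$, and $A$ is a complete Noetherian local ring with residue field $k$. We study the following question.

\begin{question}\label{q}
Let $\cX$ and $\cY$ be smooth projective $A$-schemes whose special fibers $X$ and $Y$ are varieties, with $\omega_X\cong\cO_X$. Let $\cE\in\Perf(X\times Y)$ be the kernel of a fully faithful functor $\Perf(X)\to\Perf(Y)$. Does the Chern character of $\cE$ decide whether $\cE$ lifts to $\Perf(\cX\times_A\cY)$?
\end{question}

In characteristic zero, $\cE$ deforms exactly when its Chern character stays in the Hodge filtration. This is a theorem of Rienks \cite[Theorem 1.4]{R}, extending work of Addington and Thomas \cite{AT}. It belongs to the theory of semiregularity, for which see \cite{BF,Pr,Pe}.

In mixed characteristic, Lieblich and Olsson \cite{LO} treated K3 surfaces. Rienks \cite[Theorem 1.5, Corollary 1.6]{R} states the Hodge-theoretic criterion in any dimension, under two hypotheses:
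\begin{enumerate}[(a)]
\item $p>\dim X+\dim Y$;
\item $A$ is Artinian and $\fm_A$ has divided powers with $\gamma_p$ nilpotent, or $A=W$ and $p>2$.
\end{enumerate}
Hypothesis (b) excludes $k[t]/(t^{p+1})$, $k[[t]]$, $W[[t]]$ and every ring of integers of ramification index $e\geq p-1$. Over such rings the Hodge filtration is not enough. For instance, let $X=Y$ be an ordinary elliptic curve over $\overline{\mathbb F}_p$, and let $\cX,\cY$ be its lifts to $W[\zeta_p]$ with Serre--Tate parameters $1$ and $\zeta_p$. Multiplication by $p$ lifts, so the rational class of the diagonal lies in the Hodge filtration. The diagonal itself does not lift.

In this paper we give criteria that need neither (a) nor (b).

\subsection{Statement of main results}
Write $Z=X\times Y$ and $\cZ=\cX\times_A\cY$. We say that $X$ is \emph{Mazur--Ogus} if the sum of its Hodge numbers equals the sum of its Betti numbers. Equivalently, its crystalline cohomology is torsion-free and its Hodge--de Rham spectral sequence degenerates. This holds for abelian varieties, K3 surfaces, complete intersections, and almost all reductions of a smooth projective variety over a number field. We never impose it on $Y$.

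We use the Chern character $\ch(\cE)\in\TP_0(Z)$ given by the cyclotomic trace. It is defined for every $p$, and $\TP_0(Z)[1/p]$ is the even rational crystalline cohomology of $Z$. The role of the Hodge classes is played by $\TC_0(\cZ)$, which is assembled from the syntomic cohomology of $\cZ$ \cite{BMS2}.

\begin{theorem}\label{thmA}
In the setting of Question \ref{q}, let $p$ be any prime and let $X$ be Mazur--Ogus. Suppose that $A$ is reduced or a complete intersection (possibly Artinian). Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\cE$ lifts to an object $\tilde\cE\in\Perf(\cZ)$.
\item $[\cE]\in\K_0(Z)$ lifts to $\K_0(\cZ)$.
\item $\ch(\cE)\in\TP_0(Z)[1/p]$ lies in the image of $\TC_0(\cZ)$.
\end{enumerate}
In that case the stack of perfect complexes on $\cZ$ is smooth over $A$ at $\cE$. Every lift $\tilde\cE$ defines a fully faithful functor, which is an equivalence if and only if $\cE$ defines one.
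\end{theorem}

Now let $A=\cO_K$ be a discrete valuation ring of mixed characteristic, with uniformizer $\pi$ and ramification index $e$. Let $\Lambda_*(\cZ)$ be the $p$-adic topological K-theory of the geometric generic fiber. The trace gives a period map
\[
\rho\colon\Lambda_*(\cZ)\to\TP_*(Z)\otimes_W\BB ,
\]
where $\BB$ is a variant of $B_{\mathrm{crys}}$; see Construction \ref{period}. It is the K-theoretic counterpart of the crystalline comparison map.

\begin{theorem}\label{thmB}
In the setting of Question \ref{q}, let $A=\cO_K$ with $p$ and $e$ arbitrary, and let $X$ be Mazur--Ogus. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\cE$ lifts to $\Perf(\cZ)$.
\item $\ch(\cE)\otimes1\in\rho(\Lambda_0(\cZ))$.
\item The crystalline Chern character of $\cE$ lies in $\bigoplus_i\Fil^i\coh^{2i}_{\dR}(\cZ_K/K)$, and $\cE$ lifts modulo $\pi^a$ for some integer $a>e/(p-1)$.
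\end{enumerate}
\end{theorem}

The main point is (ii), an analogue for Fourier--Mukai transforms of the theorems of Serre--Tate and Tate on homomorphisms of abelian schemes. Condition (iii) makes the link with \cite{R}. For $e<p-1$ one can take $a=1$, so for Mazur--Ogus $X$ the bound (a) can be deleted from \cite[Corollary 1.6]{R}. The elliptic curves above show that the inequality on $a$ is sharp.

\begin{corollary}[Integral $p$-adic local Torelli theorem]\label{torelli}
Let $X$ be a Mazur--Ogus variety with trivial canonical bundle, and let $\cX,\cY$ be projective lifts of $X$ to $\cO_K$. Then $\mathrm{id}_X$ lifts to an isomorphism $\cX\cong\cY$ if and only if $\rho(\Lambda_*(\cX))=\rho(\Lambda_*(\cY))$ in $\TP_*(X)\otimes_W\BB$.
\end{corollary}

The Mazur--Ogus hypothesis does not appear in \cite{R}, but something like it is needed there too.

\begin{prop}\label{counter}
Let $k=\overline{\mathbb F}_{11}$ and $A=k[\pi]/(\pi^3)$, with $\gamma_2(x)=x^2/2$ and $\gamma_n=0$ for $n\geq3$. There is a smooth projective threefold $X$ with trivial canonical bundle, and lifts $\cX,\cY$ of $X$ to $A$, such that
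\[
\ch_i(\cO_\Delta)\in\Fil^i\coh^{2i}_{\dR}(\cX\times_A\cY/A)\quad\text{for all }i,
\]
although $\cO_\Delta$ does not lift.
\end{prop}

Here (a) and (b) hold, so \cite[Theorem 1.5]{R} fails as stated. Its proof identifies an obstruction class in $\coh^{i+1}(\Omega^{i-1})$ with its image in de Rham cohomology modulo $\Fil^i$, and in the example this map is not injective.

One would like Theorem \ref{thmA} for every $A$. We do not prove this, and we do not know whether it is true. For arbitrary $A$ we obtain a lift to $A/\fw(A)$, where $\fw(A)$ consists of the nilpotent elements that vanish in every Artinian complete intersection over $A$; see Theorem \ref{general}. In particular, we make no claim about divided power rings with $\fw(A)\neq0$.

\subsection{Overview of the text}
Section \ref{s:prelim} reduces everything to a semiregular object in a semiorthogonal component. Section \ref{s:thh} contains the replacement for divided powers. For suitable thickenings, relative topological Hochschild homology has a filtration on which Frobenius multiplies weights by $p$. We deduce that it is a free module, and that a Frobenius-fixed class is determined by its reduction. In Section \ref{s:obs} we read off the obstruction to lifting a complex from such a class. The main theorems are proved in Section \ref{s:main}, and Proposition \ref{counter} in Section \ref{s:example}.

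Several ideas come from earlier work. Deriving semiregularity from a Chern character is due to Pridham \cite{Pr}. Filtered relative THH is used by Antieau, Krause and Nikolaus \cite{AKN}. The contraction argument is a form of Dwork's trick, and Mathew \cite{Ma} uses the cyclotomic Frobenius to prove degeneration. Period maps built from K-theory go back to Nizio\l\ \cite{Ni}; see \cite{Mat} for categories. The lifting of \emph{rational} K-theory classes over $\cO_K$ is settled in \cite{BEK,AMMN}, which do not lift objects. The $p$-adic periods of Calabi--Yau varieties are applied in \cite{BT,Sh,Mo} to unobstructedness and to canonical lifts.

\section{Preliminaries}\label{s:prelim}
\subsection{Circle actions}
We follow \cite{NS}, and $\THH$, $\TC^-$, $\TP$, $\TC$ are always $p$-completed. A bounded below $p$-complete cyclotomic spectrum $V$ comes with maps $\can,\varphi\colon V^{hS^1}\to V^{tS^1}$. We call $v\in\pi_0V^{hS^1}$ a \emph{Tate class} if $\varphi(v)=\can(v)$. Classes coming from $\TC_0$, and so from $\K_0$, are Tate classes. A spectrum is \emph{even} if its odd homotopy groups vanish.

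\begin{lemma}\label{even}
If $V$ is an even spectrum with $S^1$-action, then $V^{hS^1}$ and $V^{tS^1}$ are even, and $\can$ is injective on homotopy groups.
\end{lemma}
\begin{proof}
The spectral sequences for $V_{hS^1}$, $V^{hS^1}$ and $V^{tS^1}$ are concentrated in even degrees. The fiber of $\can$ is $\Sigma V_{hS^1}$, which therefore has homotopy only in odd degrees.
\end{proof}

Let $T$ be an $\mathbb E_\infty$-ring with $S^1$-action and $M$ an equivariant $T$-module. A \emph{basis} of $M$ is a finite family $\eps_j\in\pi_{n_j}M^{hS^1}$ that induces an equivalence $\bigoplus_jT[n_j]\to M$.

Recall that $\TC^-_*(k)=W[u,t]/(ut-p)$, with $u$ in degree $2$ and $t$ in degree $-2$, and that $\THH_*(k)=k[u]$. Let $\cC$ be a smooth and proper $k$-linear category. By \cite{AMN}, $\TC^-(\cC)$ is a perfect $\TC^-(k)$-module, and $\TC^-$ and $\TP$ satisfy the K\"unneth formula for $\cC\otimes_k\cC'$ with $\cC'$ arbitrary. A monoidal natural transformation is invertible on dualizable objects, so
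\begin{equation}\label{frob}
\TC^-(\cC)\otimes_{\TC^-(k),\varphi}\TP(k)\xrightarrow{\ \sim\ }\TP(\cC).
\end{equation}
In particular, $\varphi$ sends a basis of $\THH(\cC)$ to a basis of $\TP_*(\cC)$.

\subsection{Reduction to a semiregular object}
For an object $\cF$ of an $R$-linear category $\cC$, the \emph{semiregularity map} is the canonical map $\sigma\colon\RHom(\cF,\cF)\to\HH(\cC/R)$. We use the same letter for its tensor product with an $R$-module.

\begin{situation}\label{sit}
Let $\cZ$ be a smooth projective $A$-scheme and $\cD\subseteq\Perf(\cZ)$ an $A$-linear semiorthogonal component. Write $\cD_R$ for its base change to an $A$-algebra $R$. Let $\cE\in\cD_k$, and assume:
\begin{enumerate}[(1)]
\item $\THH(\cD_k)$ has a basis over $\THH(k)$;
\item $\Ext^{<0}(\cE,\cE)=0$, and $\sigma\colon\Ext^2(\cE,\cE)\to\HH_{-2}(\cD_k/k)$ is injective.
\end{enumerate}
\end{situation}

The projection $\Perf(\cZ)\to\cD$ commutes with base change and fixes $\cE$. So we may project any class that lifts $[\cE]$ or $\ch(\cE)$ to $\cD$. Also, a lift of an object of $\cD_R$ along a nilpotent thickening lies in $\cD$, because its other component vanishes by Nakayama's lemma.

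\begin{lemma}\label{reduce}
In the setting of Question \ref{q}, suppose that $X$ is Mazur--Ogus. Then there is a component $\cD\subseteq\Perf(\cZ)$ for which we are in Situation \ref{sit}.
\end{lemma}
\begin{proof}
The image of $\Perf(X)$ is a semiorthogonal component of $\Perf(Y)$. Semiorthogonal decompositions in a smooth proper family over an excellent base form an \'etale algebraic space \cite[Theorem A]{BOR}. So this component lifts to an $A$-linear component $\cC\subseteq\Perf(\cY)$. Put $\cD=\Perf(\cX)\otimes_A\cC$. Convolution with $\cE$ is an equivalence $\Perf(X\times X)\simeq\cD_k$ sending $\cO_\Delta$ to $\cE$.

For (2), we have $\Ext^*(\cE,\cE)=\HH^*(X)$, which vanishes in negative degrees. The action of kernels on $\Perf(X)$ makes $\HH_*(X\times X)$ act on $\HH_*(X)$, and $\sigma(\alpha)$ acts as the cap product with $\alpha\in\HH^*(X)$. Since $\omega_X$ is trivial, $\HH_*(X)$ is free of rank one over $\HH^*(X)$. So $\sigma$ is injective. This is the argument of \cite[\S8.1]{R}, and it works in any characteristic.

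For (1), put $N=\TC^-(X\times X)$, so that $N/t=\THH(X\times X)$ and $N/(t,u)=\HH(X\times X/k)$. Let $b$ be the sum of the Betti numbers of $X\times X$. The spectral sequence from crystalline cohomology to $\TP$ degenerates rationally, because of the Adams operations \cite[Theorems 1.10 and 1.12, \S9.4]{BMS2}. So the finitely generated module $\pi_*N$ has rank $b$. Let $r$ be the rank of $\pi_*(N/t)$ over $k[u]$. Then
\[
b\ \leq\ r\ \leq\ \dim_k\HH_*(X\times X/k)\ \leq\ \textstyle\sum_{i,j}h^{i,j}(X\times X)\ =\ b,
\]
where the third inequality comes from the Hochschild--Kostant--Rosenberg spectral sequence. Equality in the second place says that $\pi_*(N/t)$ is free over $k[u]$. Equality in the first place says that the $t$-power torsion $P\subseteq\pi_*N$ vanishes after localizing at the prime $(t)$. So $P/tP$ is $u$-power torsion. It also embeds in $\pi_*(N/t)$, hence is zero, and $P=0$. Thus $\pi_*N\to\pi_*(N/t)$ is surjective, and we can lift a $k[u]$-basis.
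\end{proof}

\section{Topological Hochschild homology of monomial thickenings}\label{s:thh}
In this section and the next we are in Situation \ref{sit}.

\subsection{Monomial thickenings}
\begin{definition}
A \emph{monomial thickening} is an $A$-algebra $R$, together with elements $y=(y_1,\dots,y_c)$ and positive integers $a=(a_1,\dots,a_c)$ satisfying $y_i^{a_i}=0$, such that
\[
R_1:=R\otimes^{\mathrm L}_{\ZZ[y]/(y_1^{a_1},\dots,y_c^{a_c})}\ZZ
\]
is discrete, $\fm_AR_1=0$, and $\THH(R_1)$ is even.
\end{definition}

Thus $R_1=R/(y)$ is a $k$-algebra, and $R$ is killed by a power of $p$. For $1\leq b_i\leq a_i$ the quotient $R_b=R/(y_1^{b_1},\dots,y_c^{b_c})$ is again a monomial thickening. So is $R[z]/(z^n)$, with the elements $(y,z)$. The first examples are $k[y]/(y_1^{a_1},\dots,y_c^{a_c})$ and, if $A$ is a discrete valuation ring, $A/\pi^a$.

\begin{lemma}\label{andre}
Let $A\to B$ be a local homomorphism to an Artinian complete intersection with perfect residue field $k'$. Then $B$ embeds as an $A$-algebra in a monomial thickening.
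\end{lemma}
\begin{proof}
Write $B=S/(f_1,\dots,f_c)$, with $S=W(k')[[t_1,\dots,t_{c-1}]]$ and $f$ a regular sequence. Andr\'e's flatness lemma \cite[Theorem 7.14]{BS} says that every perfectoid ring has a $p$-completely faithfully flat perfectoid extension in which monic polynomials have roots. Apply it to the $p$-completion of $S[p^{1/p^\infty},t_i^{1/p^\infty}]$. We get a perfectoid ring $P$, $p$-completely faithfully flat over $S$, with compatible roots $f_i^{1/p^n}$. Then $R=P\otimes^{\mathrm L}_SB$ is discrete and faithfully flat over $B$.

The ring $P/(f_1^{1/p^\infty},\dots,f_c^{1/p^\infty})$ is killed by a power of $p$. It is therefore perfectoid, hence reduced \cite[\S2.1]{CS}, so $\fm_S$ maps to zero in it. As $\fm_S$ is finitely generated, $\fm_SP\subseteq(f_1^{1/q},\dots,f_c^{1/q})$ for some power $q$ of $p$. Put $y_i=f_i^{1/q}$ and $a_i=q$.

Now $R_1$ is the Koszul complex of $y$ on $P$, and $R$ has a finite filtration with all graded pieces equal to $R_1$. The top nonzero homotopy group of $R_1$ thus injects into that of $R$, so $R_1$ is discrete. Being a quotient of a perfectoid ring by a Koszul-regular sequence, $R_1$ is quasiregular semiperfectoid. Hence $\THH(R_1)$ is even \cite[Theorem 7.1]{BMS2}.
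\end{proof}

\subsection{The weight filtration}
\begin{construction}\label{filt}
Let $R$ be a monomial thickening. Give $\Sph[y]$ the trivial circle action and the Frobenius $y_i\mapsto y_i^p$. Then $\THH(\Sph[y])\to\Sph[y]$ is a map of cyclotomic $\mathbb E_\infty$-rings \cite[Construction 11.5]{BMS2}. So
\[
T=\THH(R/\Sph[y])\qquad\text{and}\qquad M=\THH(\cD_R/\Sph[y])
\]
are cyclotomic. Let $\Pi$ be the pointed monoid of nonzero monomials in $\ZZ[y]/(y_i^{a_i})$, and put $Q=\THH(\Sph[\Pi]/\Sph[y])$. The total degree in $y$ makes $Q=\bigoplus_wQ_w$ a graded cyclotomic ring: $Q_0=\Sph$, and Frobenius maps $Q_w$ to $Q_{pw}^{tC_p}$; see \cite[Appendix A]{AMMN}. For $w\geq1$ let $Q_{<w}$ be the quotient ring of weights less than $w$, and put
\[
T_w=T\otimes_QQ_{<w},\qquad M_w=M\otimes_QQ_{<w}.
\]
Base change gives $T_1=\THH(R_1)$ and $M_1=\THH(\cD_{R_1})$. There are equivariant fiber sequences
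\begin{equation}\label{fib}
T_1\otimes Q_w\to T_{w+1}\to T_w,\qquad M_1\otimes Q_w\to M_{w+1}\to M_w,
\end{equation}
and the Frobenius of $M$ induces compatible maps
\begin{equation}\label{contract}
\varphi\colon M_w^{hS^1}\to M_{pw}^{tS^1}.
\end{equation}
\end{construction}

The homology of $Q$ is the Hochschild homology of $\ZZ[y]/(y_i^{a_i})$ relative to $\ZZ[y]$. This is a divided power algebra over $\ZZ[y]/(y_i^{a_i})$ on classes of degree $2$ and weight $a_i$. So $Q_w$ has free homology, concentrated in even degrees that tend to infinity with $w$. Since $T_1$ is an even $\ZZ$-module, $T_1\otimes Q_w$ and $T_w$ are even. Moreover $T=\lim T_w$ and $M=\lim M_w$.

\begin{prop}\label{free}
The $T$-module $M$ has a basis.
\end{prop}
\begin{proof}
A basis of $\THH(\cD_k)$ gives a basis $(\eps_j)$ of $M_1$. By \eqref{frob}, the $\varphi(\eps_j)$ form a basis of $\pi_*M_1^{tS^1}$. Any lifts of the $\eps_j$ to $\pi_*M_w^{hS^1}$ form a basis of $M_w$, as one checks on graded pieces. Suppose we have such lifts, again written $\eps_j$. It suffices to lift them to $M_{w+1}$, and then to pass to the limit.

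Since $pw\geq w+1$, the map \eqref{contract} gives classes $\varphi(\eps_j)\in\pi_*M_{w+1}^{tS^1}$. The module $\pi_*M_w^{tS^1}$ is free over $\pi_*T_w^{tS^1}$. By evenness, $\pi_*T_w^{tS^1}\to\pi_*T_1^{tS^1}$ is surjective, and its kernel is nilpotent. So the images of the $\varphi(\eps_j)$ generate $\pi_*M_w^{tS^1}$. As $\pi_*T_{w+1}^{tS^1}\to\pi_*T_w^{tS^1}$ is also surjective, we conclude that
\[
\pi_*M_{w+1}^{tS^1}\to\pi_*M_w^{tS^1}
\]
is surjective. In other words, the boundary map of \eqref{fib} vanishes on Tate constructions.

The spectrum $M_1\otimes Q_w$ is a finite sum of shifts of the even spectrum $T_1\otimes Q_w$. So $\can$ is injective for it, by Lemma \ref{even}. Hence the boundary map $\pi_*M_w^{hS^1}\to\pi_{*-1}(M_1\otimes Q_w)^{hS^1}$ vanishes too, and the $\eps_j$ lift.
\end{proof}

\begin{prop}\label{rigid}
A Tate class $v\in\pi_0M^{hS^1}$ is determined by its image in $\TC^-_0(\cD_{R_1})$.
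\end{prop}
\begin{proof}
Suppose that $v$ vanishes in $\pi_0M_w^{hS^1}$. By \eqref{contract}, $\can(v)=\varphi(v)$ vanishes in $\pi_0M_{pw}^{tS^1}$. By Proposition \ref{free} and Lemma \ref{even}, $\can$ is injective for $M_{pw}$. So $v$ vanishes in $\pi_0M_{pw}^{hS^1}$. Starting from $w=1$, we find that $v$ vanishes for all $w$. The transition maps of the tower $\pi_*M_w^{hS^1}$ are surjective, so $v=0$.
\end{proof}

\begin{remark}\label{infinite}
If $A=\cO_K$, the proof of Proposition \ref{free} also applies to $M=\THH(\cD/\Sph[y])$, where $y\mapsto\pi$. One takes $Q=\Sph[y]$. Here $M=\lim M/y^w$ because $M$ is $p$-complete and $p$ divides $\pi^e$. So $M$ has a basis over $\THH(\cO_K/\Sph[y])$.
\end{remark}

\section{Obstruction theory for complexes}\label{s:obs}
\subsection{The obstruction class and the Chern character}
Let $R'\to R$ be a surjection of $A$-algebras with square-zero kernel $I$, and let $\cF\in\cD_R$. The obstruction to lifting $\cF$ to $R'$ is a class $\ob(\cF)\in\Ext^2(\cF,\cF\otimes_RI)$. The following is a version, valid in every characteristic, of the computation in \cite{Pr}.

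\begin{lemma}\label{obstruction}
There is an $R'$-linear map $q\colon\HH(R/R')\to I[2]$, vanishing on the unit $R'$, such that
\[
o\colon\HH(\cD_R/R')\simeq\HH(\cD_{R'}/R')\otimes_{R'}\HH(R/R')\xrightarrow{\ 1\otimes q\ }\HH(\cD_R/R)\otimes_RI[2]
\]
sends $\ch(\cF)$ to $\pm\sigma(\ob(\cF))$ for all $\cF$. In particular, $o$ vanishes on the image of $\HH_0(\cD_{R'}/R')$.
\end{lemma}
\begin{proof}
For a connective $R$-module $N$, let $\Def(N)$ be the space of deformations of $\cF$ to $R\oplus N$. Perfect complexes glue along square-zero extensions \cite[\S16.2]{SAG}, so $\Def(N)\simeq\Omega\Def(N[1])$ and $\pi_1\Def(N)=\mathrm{Hom}(\cF,\cF\otimes N)$. Write $R'$ as the fiber product of a derivation $d\colon R\to R\oplus I[1]$ and the zero section. By gluing again, $\cF$ lifts if and only if the class
\[
\ob(\cF)=[d^*\cF]\in\pi_0\Def(I[1])=\Ext^2(\cF,\cF\otimes I)
\]
vanishes.

Grade $R\oplus N$ by placing $N$ in weight one. The weight one part of $\HH((R\oplus N)/R)$ is $S^1_+\otimes N$. Let $q_N\colon\HH((R\oplus N)/R)\to N[1]$ be the projection onto its top cell. The Dennis trace followed by $1\otimes q_N$ is a pointed map
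\[
\tau_N\colon\Def(N)\to\Omega^\infty\big(\HH(\cD_R/R)\otimes_RN[1]\big),
\]
natural in $N$. We claim that it induces $\pm\sigma$ on $\pi_0$.

By naturality $\tau_N=\Omega\tau_{N[1]}$, so it is enough to compute on $\pi_1$ for all $N$. A loop is an automorphism $1+\alpha$, with $\alpha\in\mathrm{Hom}(\cF,\cF\otimes N)$. The element $\alpha$ defines a graded map from $\ZZ[\epsilon]/(\epsilon^2)$ to the endomorphism algebra of $\cF\otimes(R\oplus N)$. The Dennis trace of $1+\epsilon$ is $(1-\epsilon)\,\partial\epsilon$, where $\partial$ is Connes' operator. So the weight one part of the trace of $1+\alpha$ is $\partial(\sigma(\alpha))$, with $\sigma(\alpha)$ placed on the bottom cell of $S^1_+\otimes N$. The operator $\partial$ is a derivation that carries the bottom cell isomorphically to the top cell. Thus $1\otimes q_N$ sends this class to $\pm\sigma(\alpha)$, proving the claim.

Now let $q$ be the composite $\HH(R/R')\xrightarrow{d}\HH((R\oplus I[1])/R)\xrightarrow{q_{I[1]}}I[2]$. It vanishes on the unit, which lands in weight zero, and $o(\ch(\cF))=\tau_{I[1]}(d^*\cF)$.
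\end{proof}

\begin{lemma}\label{inj}
Let $R$ be a monomial thickening, and let $\cF\in\cD_R$ be a lift of $\cE\otimes_kR_1$. For every $R$-module $I$, the map $\sigma\colon\Ext^2(\cF,\cF\otimes I)\to\pi_{-2}(\HH(\cD_R/R)\otimes_RI)$ is injective.
\end{lemma}
\begin{proof}
By Proposition \ref{free}, $\HH(\cD_R/R)=M\otimes_TR$ is represented by a complex $H^\bullet$ of finite free modules with zero differential. As $(y)$ is nilpotent, $\RHom(\cF,\cF)$ is represented by a bounded complex $P^\bullet$ of finite free modules with $P^\bullet/(y)=\Ext^*(\cE,\cE)\otimes_kR_1$. Represent $\sigma$ by a chain map. Its component $P^2\to H^2$ is split injective modulo $(y)$ by Situation \ref{sit}(2), hence split injective. It kills the image of $P^1$, so $P^1\to P^2$ is zero. Therefore $\coh^2(P^\bullet\otimes I)\subseteq P^2\otimes I\subseteq H^2\otimes I$.
\end{proof}

\subsection{Lifting along monomial thickenings}
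\begin{definition}
We say that $\ch(\cE)$ \emph{extends over} a monomial thickening $R$ if there is a Tate class in $\pi_0\THH(\cD_R/\Sph[y])^{hS^1}$ whose image in $\TC_0^-(\cD_{R_1})$ is $\ch(\cE\otimes_kR_1)$.
\end{definition}

This property passes to $R_b$ and to $R[z]/(z^n)$. It holds for $k[y]/(y_i^{a_i})$, viewed as an $A$-algebra through $k$.

\begin{prop}\label{lift}
Suppose that $\ch(\cE)$ extends over $R$. Then every lift of $\cE\otimes_kR_1$ to a quotient $R_b$ lifts further to $R$.
\end{prop}
\begin{proof}
Let $v$ be the given Tate class and $\cF\in\cD_{R_b}$ the given lift. It suffices to lift $\cF$ to $R_{b'}$, where $b'\leq a$ is obtained by increasing one entry of $b$ by one. This is a square-zero extension. By Proposition \ref{rigid}, $\ch(\cF)$ equals the restriction of $v$ to $R_b$. So the image of $\ch(\cF)$ in $\HH_0(\cD_{R_b}/R_{b'})$ comes from $\HH_0(\cD_{R_{b'}}/R_{b'})$. Lemma \ref{obstruction} gives $\sigma(\ob(\cF))=0$, and Lemma \ref{inj} gives $\ob(\cF)=0$.
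\end{proof}

Perfect complexes on $\cZ$ with no negative self-extensions on the fibers form an algebraic stack $\mathcal M$, locally of finite presentation over $A$ \cite{Li}. Choose a smooth map $U\to\mathcal M$ from an affine scheme, with a $k$-point $u_0$ over $\cE$ \cite[Th\'eor\`eme 6.3]{LMB}. Write
\[
\widehat\cO_{U,u_0}=A[[x_1,\dots,x_n]]/\fa,\qquad\fa\subseteq\fm_A+(x)^2.
\]
Let $J\subseteq A$ be the ideal generated by the coefficients of the elements of $\fa$. Once we know that $J\neq A$, the stack $\mathcal M\otimes_AA/J$ is smooth over $A/J$ at $\cE$, and the point $x=0$ is a lift of $\cE$ to $\cZ\otimes_AA/J$.

\begin{theorem}\label{key}
We have $J\subseteq\fm_A$. If $\ch(\cE)$ extends over a monomial thickening $R$, then $JR=0$.
\end{theorem}
\begin{proof}
Since $U\to\mathcal M$ is smooth, Proposition \ref{lift} also holds for points of $U$ lifting $u_0$.

Suppose that the image of $\fa$ in $k[[x]]$ contains a nonzero series $g$, with leading form $g_m$ of degree $m\geq2$. Consider the monomial thickening
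\[
k[z_1,\dots,z_n,s]/(z_1^{m+1},\dots,z_n^{m+1},s^{m+1}).
\]
The formula $x_i\mapsto z_is$ defines a point of $U$ over its quotient by $s^2$. This point lifts to the whole ring. Evaluating $g$ on a lift gives $g_m(z)s^m=0$, which is false. So $J\subseteq\fm_A$.

Now fix $N\geq1$. By the first part, $x_i\mapsto z_i$ defines a point of $U$ over $R_1[z]/(z_1^N,\dots,z_n^N)$. It lifts to a point $x_i\mapsto z_i+\eta_i$ over $R[z]/(z_1^N,\dots,z_n^N)$, where $\eta_i\in(y)R[z]$. Choose $r$ with $(y)^{r+1}=0$. The substitution $z_i\mapsto z_i+\eta_i$ is an automorphism $\theta$ of $R[[z]]$ that is the identity modulo $(y)$. For $g\in\fa$ we have $\theta(g(z))\in(z)^N$, hence
\[
g(z)\in\theta^{-1}\big((z)^N\big)\subseteq\big((y)+(z)\big)^N\subseteq(z)^{N-r}.
\]
Letting $N$ grow shows that $g$ maps to zero in $R[[z]]$.
\end{proof}

\section{Deforming Fourier--Mukai transforms}\label{s:main}
\subsection{General bases}
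Let $\fw(A)$ be the intersection of the kernels of all local homomorphisms from $A$ to Artinian complete intersections with perfect residue field.

If $A$ is a complete intersection with system of parameters $t_1,\dots,t_d$, the quotients $A/(t_1^n,\dots,t_d^n)$ show that $\fw(A)=0$. For a prime $\mathfrak p\subset A$, the domain $A/\mathfrak p$ embeds by a local homomorphism in a discrete valuation ring with perfect residue field. So $\fw(A)$ lies in the nilradical, and it vanishes if $A$ is reduced. It also vanishes for quotients of $k[[x_1,\dots,x_n]]$ by monomial ideals, since these are intersections of ideals generated by powers of the variables.

\begin{theorem}\label{general}
In Situation \ref{sit}, let $A$ be arbitrary. Suppose that $\ch(\cE)\in\TP_0(\cD_k)[1/p]$ lies in the image of $\TC_0(\cD)$. Then $\mathcal M\otimes_AA/\fw(A)$ is smooth over $A/\fw(A)$ at $\cE$, and $\cE$ lifts to $A/\fw(A)$.
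\end{theorem}
\begin{proof}
Let $v\in\TC_0(\cD)$ be the given class. By Situation \ref{sit}(1), $\TC_0^-(\cD_k)$ injects into $\TP_0(\cD_k)[1/p]$. So $v$ maps to $\ch(\cE)$ already in $\TC_0^-(\cD_k)$. For any monomial thickening $R$ the map $A\to R_1$ factors through $k$, so the image of $v$ shows that $\ch(\cE)$ extends over $R$. Theorem \ref{key} gives $JR=0$. By Lemma \ref{andre}, $J\subseteq\fw(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the naturality of the trace. Assume (iii), and project to the component $\cD$ of Lemma \ref{reduce}. Since $\fw(A)=0$, Theorem \ref{general} gives (i) and the smoothness.

For a lift $\tilde\cE$, the unit and the counit of the adjunction with its right adjoint are maps of perfect kernels, and they commute with base change. A perfect complex on a proper $A$-scheme vanishes if and only if its special fiber does. Applying this to the two cones proves the last assertion.
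\end{proof}

\subsection{Rings of integers}
Let $A=\cO_K$, and let $C$ be the completion of an algebraic closure $\overline K$. A compatible system $\epsilon$ of primitive $p$-power roots of unity defines the Bott class $\beta\in\K_2(\cO_{\overline K};\ZZ_p)$. In $\Ainf=W(\cO_C^\flat)$, put
\[
\mu=[\epsilon]-1,\qquad\xi=\mu/\varphi^{-1}(\mu),\qquad\xi_n=\varphi^{-n}(\xi).
\]
The $\xi_n$ generate distinct primes, at which the local rings are discrete valuation rings. For $n\geq0$ each $\xi_n$ divides $\mu$, and an element divisible by all of these is divisible by $\mu$ \cite[Lemma 3.23]{BMS1}. By \cite[Propositions 6.2 and 6.3]{BMS2} and \cite[\S1.3]{HN}, we have
\[
\TC^-_*(\cO_C)=\Ainf[u,t]/(ut-\xi),\qquad\TP_*(\cO_C)=\Ainf[t^{\pm1}].
\]
The map $\can$ inverts $t$. The map $\varphi$ is semilinear, with $\varphi(u)=t^{-1}$ and $\varphi(t)=\varphi(\xi)t$. The trace of $\beta$ is $\varphi^{-1}(\mu)u$.

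The ring $D=\TP_0(\cO_C/\pi)$ is the Nygaard completion of $\Acr(\cO_C/\pi)$ \cite[Theorem 8.17]{BMS2}. We need two properties of it.
\begin{enumerate}[(P1)]
\item $D$ is a domain in which $p\mu\neq0$.
\item For some $n\geq0$, the map $\Ainf\xrightarrow{\varphi^n}\Ainf\to B_{\dR}^+$ extends to $D$.
\end{enumerate}
Indeed, the divided Frobenius is injective on the graded pieces of the Nygaard filtration \cite[Theorem 8.14]{BMS2}, so $\varphi$ embeds $D$ in $\Acr(\cO_C/\pi)$. The latter is Fontaine's ring for the untilt of $C^\flat$ defined by $p-[\pi^\flat]$, and it embeds in the de Rham period ring of that untilt. This gives (P1). For (P2), compose with the map to $\Acr(\cO_C/p)\subseteq B_{\dR}^+$ induced by a Frobenius power $\cO_C/\pi\to\cO_C/p$.

\begin{construction}\label{period}
Put $\BB=D[1/p\mu]$ and
\[
\Lambda_*(\cZ)=\K_*(\cZ_{\cO_{\overline K}};\ZZ_p)[\beta^{-1}].
\]
In large degrees, $\K_*(\cZ_{\cO_{\overline K}};\ZZ_p)$ agrees with the $p$-adic K-theory of $\cZ_{\overline K}$ \cite[Lemma 3.1]{Ni}, and hence with its $p$-adic topological K-theory \cite{Th,RO}. So $\Lambda_*(\cZ)$ is the group named in the introduction. The trace, reduction modulo $\pi$ and the K\"unneth formula give
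\[
\K_*(\cZ_{\cO_{\overline K}};\ZZ_p)\to\TP_*(Z\otimes_k\cO_C/\pi)\otimes_D\BB=\TP_*(Z)\otimes_W\BB .
\]
This map is multiplicative and sends $\beta$ to the unit $\mu t^{-1}$. We define $\rho$ to be its extension to $\Lambda_*(\cZ)$. No comparison with other constructions of period maps is used below.
\end{construction}

In Theorem \ref{thmB}, the class $[\tilde\cE]$ shows that (i) implies (ii). That (i) implies (iii) follows from the compatibility of the crystalline and de Rham Chern characters. For the converses, let $\cD$ be as in Lemma \ref{reduce}, and let $\eps_j$, of degree $n_j$, be a basis of $\THH(\cD/\Sph[y])$ as in Remark \ref{infinite}.

\begin{proof}[Proof of Theorem \ref{thmB}, (ii)$\Rightarrow$(i)]
Choose compatible $p$-power roots of $\pi$. Then $\THH$ of an $\cO_C$-linear category agrees with $\THH$ relative to $\Sph[y^{1/p^\infty}]$ \cite[Proposition 11.7]{BMS2}. So the $\eps_j$ give a basis of $\THH(\cD_{\cO_C})$.

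From now on let $j$ run over the indices with $n_j=-2i_j$ even. The $\Ainf$-module $\TC^-_0(\cD_{\cO_C})$ has a basis $\eps'_j$, equal to $u^{i_j}\eps_j$ if $i_j\geq0$ and to $t^{-i_j}\eps_j$ if $i_j\leq0$. The module $N=\TP_0(\cD_{\cO_C})$ has the two bases
\[
f_j=t^{-i_j}\can(\eps_j)\qquad\text{and}\qquad f'_j=t^{-i_j}\varphi(\eps_j).
\]
The second is a basis because, by \eqref{frob}, it becomes one over the residue field of $\Ainf$.

By (ii), there is a class in $\TC_{2m}(\cD_{\cO_C})$ whose quotient $v$ by $\beta^m$ has period $\ch(\cE)\otimes1$. Since $\beta t=\mu$, we can write $v=\sum a_j\eps'_j$ with $a_j\in\Ainf[1/\mu]$. The element $x=\can(v)=\varphi(v)$ of $N[1/\mu]$ is then
\begin{equation}\label{two}
x=\sum_ja_j\,\xi_0^{\max(i_j,0)}f_j=\sum_j\varphi(a_j)\,\xi_{-1}^{\max(-i_j,0)}f'_j .
\end{equation}

Let $n\geq0$. By the second expression, $x$ has no pole at $\xi_n$ if and only if no $a_j$ has a pole at $\xi_{n+1}$. By the first, this holds if and only if $x$ has no pole at $\xi_{n+1}$. Now the image of $x$ in $N\otimes\BB$ is $\ch(\cE)\otimes1$, which lies in $N\otimes D$. By (P1) and (P2), $x$ has no pole at $\xi_n$ for some $n\geq0$, and hence for every $n\geq0$. Therefore $x\in N$.

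The first expression in \eqref{two} now gives $a_j\in\Ainf$ for $i_j\leq0$, and the second gives the same for $i_j\geq0$. So $v$ is a Tate class in $\TC^-_0(\cD_{\cO_C})$. The group $\TC_0^-(\cD_{\cO_C/\pi})$ injects into $N\otimes\BB$, by Lemma \ref{even} and (P1). Thus $v$ reduces to $\ch(\cE\otimes_k\cO_C/\pi)$.

The ring $\cO_C/\pi$ is quasiregular semiperfectoid, so $\cO_C/\pi^a$ is a monomial thickening with $y=\pi$. We have shown that $\ch(\cE)$ extends over it for every $a$. Theorem \ref{key} gives $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, (iii)$\Rightarrow$(i)]
Put $R_n=\cO_K/\pi^n$. It suffices to show that a lift $\cF$ of $\cE$ to $R_a$, with $a>e/(p-1)$, lifts to $R_{a+1}$. Indeed, we then obtain an $\cO_K$-point of $U$ by induction.

By \cite[Theorem D]{AMMN}, a class in $\K_0(Z)_{\mathbb Q}$ lifts to $\pi_0(\lim_n\K(\cZ_{R_n}))_{\mathbb Q}$ if and only if its crystalline Chern character lies in the Hodge filtration. So there is an integer $m\geq1$ such that $m[\cE]$ lifts to a class $\kappa_n\in\K_0(\cD_{R_n})$ for every $n\geq a$. By Proposition \ref{rigid}, $\kappa_n$ and $m[\cF]$ have the same image in $\HC_0^-(\cD_{R_a}/\cO_K)$.

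The $\eps_j$ give equivariant equivalences $\HH(\cD_{R_n}/\cO_K)\simeq\bigoplus_j\HH(R_n/\cO_K)[n_j]$, compatible as $n$ varies. For $n_j=-2$, let $c_j(-)\in\HC_2^-(R_n/\cO_K)$ be the corresponding coordinate of the Chern character.

The Hodge-completed derived de Rham cohomology of $R_n$ over $\cO_K$ is the completion $D_n$ of $\cO_K\langle x\rangle/(x-\pi^n)$ for the divided power filtration \cite[\S3]{Bh}. By \cite[Theorem 1.1]{An} we have $\HC_2^-(R_n/\cO_K)=\Fil^1D_n$, and the map to $\HH_2(R_n/\cO_K)=\pi^n\cO_K/\pi^{2n}\cO_K$ is the projection to $\gr^1$. Since $n>e/(p-1)$, the valuation of $\pi^{nr}/r!$ exceeds $n$ for $r\geq2$, and it tends to infinity with $r$. So $x^{[r]}\mapsto\pi^{nr}/r!$ defines maps
\[
\lambda\colon\Fil^1D_n\to\pi^n\cO_K,
\]
compatible as $n$ varies, which agree modulo $\pi^{n+1}$ with the projection to $\gr^1$.

Now $m\lambda(c_j(\cF))=\lambda(c_j(\kappa_n))\in\pi^n\cO_K$ for all $n$, so $\lambda(c_j(\cF))=0$. Thus the image of $c_j(\cF)$ in $\HH_2(R_a/\cO_K)$ is divisible by $\pi$. The map $q$ of Lemma \ref{obstruction} for $R_{a+1}\to R_a$ is $\cO_K$-linear with target $k[2]$. So only the coordinates with $n_j=-2$ contribute to $o(\ch(\cF))$, and these contribute zero. By Lemmas \ref{obstruction} and \ref{inj}, $\cF$ lifts.
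\end{proof}

\begin{lemma}\label{diag}
Let $\cX,\cY$ be projective lifts of $X$ to any $A$. If $\cO_\Delta$ lifts to $\Perf(\cX\times_A\cY)$, then $\mathrm{id}_X$ lifts to an isomorphism $\cX\cong\cY$.
\end{lemma}
\begin{proof}
By Grothendieck's existence theorem it suffices to give a construction over Artinian $A$ that commutes with base change. A lift is then an $A$-flat sheaf supported on the diagonal, and its direct image on $\cX$ is a line bundle $\mathcal L$. The action of $\cO_\cY$ gives a map $\cO_\cY\to\mathcal End(\mathcal L)=\cO_\cX$ lifting the identity. It is an isomorphism by flatness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torelli}]
One direction is the naturality of $\rho$. For the other, note that $\ZZ_p[\beta^{\pm1}]$ is a graded principal ideal domain. So the K\"unneth map $\Lambda_*(\cX)\otimes\Lambda_*(\cX)\to\Lambda_*(\cX\times\cX)$ of topological K-theory is surjective modulo torsion. Hence $\ch(\cO_\Delta)\otimes1$ is a sum of exterior products of elements of $\rho(\Lambda_*(\cX))$. If this group equals $\rho(\Lambda_*(\cY))$, then $\ch(\cO_\Delta)\otimes1$ lies in $\rho(\Lambda_0(\cX\times\cY))$. Apply Theorem \ref{thmB} and Lemma \ref{diag}.
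\end{proof}

\section{An example in characteristic 11}\label{s:example}
In this section we prove Proposition \ref{counter}. The K3 surfaces that we use are closely related to those of Dolgachev and Keum \cite{DK}.

Let $k=\overline{\mathbb F}_{11}$ and $\cO=W[\zeta]$, where $\zeta$ is a primitive $11$th root of unity. Put $\pi=\zeta-1$. The polynomial
\[
P(t)=\big((1+\pi t)^{11}-1\big)/\pi^{11}\in\cO[t]
\]
reduces to $t^{11}-t$, and it is invariant under the automorphism $t\mapsto\zeta t+1$ of order $11$. For $\lambda\in\pi\cO$, let $\cS_\lambda\to\mathbb P^1_\cO$ be the Weierstrass fibration
\[
y^2=x^3+\lambda x+P(t),
\]
where $\lambda$ and $P$ are viewed as binary forms of degrees $8$ and $12$. The form $t^{11}s-ts^{11}$ has simple zeros, so $\cS_\lambda$ is a smooth family of K3 surfaces. Its special fiber $S$ does not depend on $\lambda$. The group $G=\ZZ/11$ acts on $\cS_\lambda$ through $t\mapsto\zeta t+1$, multiplying the $2$-form $\mathrm dx\wedge\mathrm dt/y$ by $\zeta$.

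Let $E$ be the canonical lift to $\cO$ of an ordinary elliptic curve over $k$. It contains an \'etale copy of $G$, which acts by translation. Put
\[
\cX_\lambda=(\cS_\lambda\times E)/G,\qquad f\colon\cX_\lambda\to E'=E/G .
\]
The action is free, so $\cX_\lambda$ is smooth and projective. Its special fiber $X$ has trivial canonical bundle, because $\zeta\equiv1\pmod\pi$. Let $\theta\in\coh^1(\cX_0,T_f)$ be the Kodaira--Spencer class of $\partial/\partial\lambda$.

\begin{lemma}\label{killed}
For every $i$, the contraction $\theta\lrcorner\colon\mathrm R\Gamma(\cX_0,\Omega^i_{\cX_0/\cO})\to\mathrm R\Gamma(\cX_0,\Omega^{i-1}_{\cX_0/\cO})[1]$ is killed by $\pi$ in the derived category of $\cO$.
\end{lemma}
\begin{proof}
The product structure gives $\Omega^1_{\cX_0/\cO}=\Omega^1_f\oplus\cO_{\cX_0}$. So it suffices to treat the contractions $\Omega^2_f\to\Omega^1_f[1]$ and $\Omega^1_f\to\cO_{\cX_0}[1]$. Quasi-coherent sheaves on $E'$ have no cohomology in degrees $\geq2$, and the fibers of $f$ are K3 surfaces. Hence
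\[
\mathrm Rf_*\Omega^2_f=\cN\oplus\cO_{E'}[-2],\qquad
\mathrm Rf_*\Omega^1_f=\mathcal V[-1],\qquad
\mathrm Rf_*\cO_{\cX_0}=\cO_{E'}\oplus\cN^{-1}[-2].
\]
Here $\mathcal V$ is a vector bundle, and $\cN$ is the line bundle attached to the $G$-torsor $E\to E'$ and a nontrivial character. Since $\coh^2(E',\mathcal V)=\Ext^2(\mathcal V,\cO_{E'})=0$, the two contractions factor through $\cN$ and $\cN^{-1}[-1]$ respectively.

The bundle $\cN^{\pm1}$ is trivial modulo $\pi$. So its cohomology is computed by a complex $\cO\xrightarrow{\delta}\cO$ with $\pi\mid\delta$. It is not trivial modulo $\pi^2$, because functions on $E\otimes\cO/\pi^2$ are constant and $\zeta\not\equiv1\pmod{\pi^2}$. So $\delta$ has valuation one, and $\mathrm R\Gamma(E',\cN^{\pm1})\simeq k[-1]$, which is killed by $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Identify $A=\cO/\pi^3=k[\pi]/(\pi^3)$. Let $\cX$ and $\cY$ be the reductions of $\cX_0$ and $\cX_{\pi^2}$. They agree modulo $\pi^2$, and as lifts from $A/\pi^2$ to $A$ they differ by the reduction of $\theta$.

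Suppose that $\cO_\Delta$ lifts. By Lemma \ref{diag}, $\mathrm{id}_X$ lifts to an isomorphism $\cX\cong\cY$. Lift it to the \'etale $G$-covers, restrict to the origin of $E$, and project. This gives an isomorphism $\cS_0\otimes A\cong\cS_{\pi^2}\otimes A$ lifting $\mathrm{id}_S$. Since $\coh^1(S,\cO_S)=0$, line bundles lift uniquely, so the isomorphism respects the fibration and the zero section. But the invariant $c_4=-48\lambda$ of the Weierstrass model vanishes on one side and not on the other. This is a contradiction.

We turn to the Hodge condition. Write $\cZ=\cX\times_A\cY$, with reductions $\cZ_2$ modulo $\pi^2$ and $Z$ modulo $\pi$. The sheaf $\cO_\Delta$ lifts to $\cZ_2$, and the ideal $(\pi^2)$ has trivial divided powers. We use the formula of \cite[\S5.7]{R}. It says that the class of $\ch_i(\cO_\Delta)$ in $\coh^{2i}(\cZ,\Omega^{<i}_{\cZ/A})$ is the image of
\[
\kappa\lrcorner\ch_i(\cO_\Delta)\in\coh^{i+1}(Z,\Omega^{i-1}_Z)
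\]
under the map induced by $\pi^2\colon\Omega^{i-1}_Z\to\Omega^{i-1}_{\cZ/A}$. Here $\kappa$ is the Kodaira--Spencer class of the square-zero extension $\cZ_2\subset\cZ$, and the contraction is taken with the Chern character over $\cZ_2$.

For the other extension $\cZ_2\subset\cX\times_A\cX$ the contraction vanishes, because $\cO_\Delta$ lifts to it. The two Kodaira--Spencer classes differ by $(0,\theta)$. So, up to sign, our class is the reduction of
\[
w=(0,\theta)\lrcorner\ch_i(\cO_\Delta)\in\coh^{i+1}(\cX_0\times_\cO\cX_0,\Omega^{i-1}).
\]
By Lemma \ref{killed} and the K\"unneth formula, $\pi w=0$. Multiplication by $\pi^2$ factors as
\[
\Omega^{i-1}_Z\xrightarrow{\ \pi\ }\Omega^{i-1}_{\cZ_2/(A/\pi^2)}\xrightarrow{\ \pi\ }\Omega^{i-1}_{\cZ/A},
\]
and $\cZ_2$ is the reduction of $\cX_0\times_\cO\cX_0$ modulo $\pi^2$. The first map therefore sends $w\bmod\pi$ to $\pi w\bmod\pi^2$, which is zero. So $\ch_i(\cO_\Delta)$ lies in $\Fil^i$ for all $i$.
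\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} N. Addington, R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).
\bibitem{An} B. Antieau, \emph{Periodic cyclic homology and derived de Rham cohomology}, Ann. K-Theory 4 (2019).
\bibitem{AKN} B. Antieau, A. Krause, T. Nikolaus, \emph{On the K-theory of $\ZZ/p^n$}, arXiv:2405.04329.
\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem{AMN} B. Antieau, A. Mathew, T. Nikolaus, \emph{On the Blumberg--Mandell K\"unneth theorem for TP}, Selecta Math. 24 (2018).
\bibitem{BOR} P. Belmans, S. Okawa, A. Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.
\bibitem{Bh} B. Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.
\bibitem{BMS1} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
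\bibitem{BMS2} B. Bhatt, M. Morrow, P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem{BS} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem{BEK} S. Bloch, H. Esnault, M. Kerz, \emph{$p$-adic deformation of algebraic cycle classes}, Invent. Math. 195 (2014).
\bibitem{BT} L. Brantner, L. Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.
\bibitem{BF} R.-O. Buchweitz, H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003).
\bibitem{CS} K. \v{C}esnavi\v{c}ius, P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).
\bibitem{DK} I. Dolgachev, J. Keum, \emph{K3 surfaces with a symplectic automorphism of order 11}, J. Eur. Math. Soc. 11 (2009).
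\bibitem{HN} L. Hesselholt, T. Nikolaus, \emph{Topological cyclic homology}, in Handbook of Homotopy Theory, CRC Press, 2020.
\bibitem{LMB} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem{LO} M. Lieblich, M. Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem{Ma} A. Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020).
\bibitem{Mat} K. Matsumoto, \emph{Towards the $p$-adic Hodge theory for non-commutative algebraic varieties}, arXiv:2305.00292.
\bibitem{Mo} S. A. Moore, \emph{Characterising canonical lifts of ordinary Calabi--Yau varieties}, arXiv:2610.35807.
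\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Ni} W. Nizio\l, \emph{Crystalline conjecture via K-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).
\bibitem{Pe} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.
\bibitem{Pr} J. P. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, arXiv:1208.3111.
\bibitem{R} W. Rienks, \emph{On the deformation theory of Fourier--Mukai transforms between Calabi--Yau varieties}, arXiv:2408.06188, version of August 2024.
\bibitem{RO} A. Rosenschon, P. A. \O stv\ae r, \emph{Descent for K-theories}, J. Pure Appl. Algebra 206 (2006).
\bibitem{Sh} T. Shi, \emph{Deformations of Calabi--Yau varieties over transversal or crystalline prisms}, arXiv:2610.41727.
\bibitem{Th} R. W. Thomason, \emph{Algebraic K-theory and \'etale cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).
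\end{thebibliography}
\end{document}
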